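\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Arr}{\mathrm{Arr}}
\newcommand{\maps}{\colon}
\newcommand{\To}{\Rightarrow}
\newcommand{\TTo}{\Rrightarrow}

\title{Spans in $2$-categories: a short construction\\ of the monoidal tricategory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hoffnung's theorem that spans in a strict $2$-category with iso-comma objects and finite products form a monoidal tricategory, that is, a one-object tetracategory in the sense of Trimble. One lifting lemma about composite spans supplies the coherence cells, proves the axioms, and accounts for the strictness of the result.
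\end{abstract}

\section{Introduction}

The subject of this paper is the following theorem of Hoffnung~\cite{Ho}, stated precisely as Theorems~\ref{tricategory} and~\ref{monoidal} below.
\begin{center}
\textit{Iso-comma objects and products make the spans in a $2$-category\\ into a monoidal tricategory.}
\end{center}
Trimble's definition of a monoidal tricategory is very large. The proof in~\cite{Ho} constructs its data one at a time and then treats its axioms one at a time. We treat them all together, and no coherence diagram is evaluated.

The idea is that an element of an iterated composite of spans is a chain of elements of the factors, linked by isomorphisms. Forget the brackets, and multiply together the links that are separated only by identity, associator or unitor spans. We call what remains the \emph{path} of the element. Paths compose and tensor strictly. Moreover, every path comes from an element, up to isomorphisms at its two ends, and every morphism of paths comes from exactly one morphism of elements (Lemma~\ref{lifting}). The first fact gives the coherence $2$-morphisms. The existence part of the second gives the coherence $3$-morphisms, and its uniqueness part gives the axioms.

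\subsection{Spans and Coherence in Earlier Work}

The bicategory of spans in a category is due to B\'enabou~\cite{Be}. Tricategories were introduced by Gordon, Power and Street~\cite{GPS} and made algebraic by Gurski~\cite{Gu1}. Tetracategories are due to Trimble~\cite{Tr1}. The morphisms of $\Span(\B)$, their composites and their products are taken from~\cite{Ho}, which contains the only earlier proof of the theorem known to us. We use none of the results of that paper.

There are several neighbouring constructions. Trimble~\cite{Tr2} sketches an approach to spans of groupoids through cartesian tricategories, on the assumption that higher-dimensional products give monoidal structures. Stay~\cite{St} shows that the bicategory of spans and isomorphism classes of maps is compact closed. Haugseng~\cite{Ha} constructs symmetric monoidal $(\infty,n)$-categories of iterated spans, in a model of higher categories different from Trimble's.

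Obtaining all coherence data from a contractibility property is the principle behind the definitions of Batanin~\cite{Ba}, Leinster~\cite{Le} and Grothendieck--Maltsiniotis~\cite{Ma}. The presentations of Section~\ref{sec-definitions} are modelled on these. The closest precedents for our strategy are the proofs by van den Berg and Garner~\cite{BG} and by Lumsdaine~\cite{Lu} that types are weak $\omega$-categories. The attention to substitution goes back to Kelly~\cite{Ke}. One dimension lower, Shulman~\cite{Sh} builds monoidal bicategories from uniquely determined comparison cells; see also~\cite{GG}. What we add is the path of an element, which makes the principle applicable to spans.

\subsection{Pullbacks and Products by Elements}

Let $\B$ be a strict $2$-category. For objects $X$ and $A$, write $A(X)$ for the category $\B(X,A)$, and call its objects \emph{elements} of $A$. For a $2$-cell $\gamma\maps f\To g$ between $1$-cells out of $A$, and an element $a$, write $\gamma_a\maps fa\to ga$ for the whiskered $2$-cell.

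\begin{definition}
A \textbf{pullback}, or iso-comma object, of $q\maps R\to B$ and $p\maps S\to B$ is an object $P$ for which $P(X)$ is isomorphic, $2$-naturally in $X$, to the following category.
\begin{itemize}
\item Its objects are triples $(r,\theta,s)$, with $r\in R(X)$, $s\in S(X)$ and $\theta\maps qr\to ps$ invertible.
\item Its morphisms $(r,\theta,s)\to(r',\theta',s')$ are pairs $\xi\maps r\to r'$, $\zeta\maps s\to s'$ with $(p\zeta)\theta=\theta'(q\xi)$.
\end{itemize}
Likewise, \textbf{finite products} are given by $2$-natural isomorphisms of $(A\times B)(X)$ with $A(X)\times B(X)$, and of $1(X)$ with the terminal category.
\end{definition}

We choose these limits once and for all, taking the pullback of $1\to1\leftarrow1$ to be $1$. We define cells of $\B$ by formulas on elements. Such a formula is to be evaluated at the \emph{generic element} $1_A\in A(A)$. All our formulas commute with precomposition by $1$-cells $Y\to X$, so they then hold at every element.

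\subsection{Organization of Paper}

Section~\ref{sec-definitions} isolates the one property of Trimble's definition that we need. Section~\ref{sec-tricategory} states the theorem on the tricategory of spans and defines its morphisms and composites. Section~\ref{sec-monoidal} adds products, states the main theorem, and proves both theorems together.

\section{Monoidal Tricategories by Generators and Relations}\label{sec-definitions}

\subsection{Presentations}

By a \emph{globular set} we mean a $3$-globular set, possibly large. We call its members objects and $1$-, $2$- and $3$-morphisms. Any two objects count as parallel. The \emph{compositions} are the following operations:
\begin{itemize}
\item a constant object $1$;
\item the product $\otimes$ of two objects, or of two morphisms of the same dimension;
\item for $0\le k<n\le3$, the composite $\circ_k$ of two $n$-morphisms that meet in dimension $k$.
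\end{itemize}
They have the usual sources and targets, and no laws are imposed on them. We write $*$ for $\circ_0$, in diagrammatic order. Every other operation, including the formation of identities, will be called a constraint.

\begin{definition}
Constraints and expressions are defined together, by recursion on dimension.

A \textbf{constraint} $c$ of dimension $n\in\{1,2,3\}$ is a symbol equipped with a finite globular set $D$ of \emph{variables}, all of dimension less than $n$, and a parallel pair $c^-,c^+$ of $(n-1)$-dimensional expressions over $D$.

Given a set of constraints, the \textbf{expressions} over a globular set $G$ form the globular set $\Ex(G)$ freely generated by
\begin{itemize}
\item a \emph{letter} $[g]$ for each member $g$ of $G$, whose source and target are the corresponding letters;
\item the compositions;
\item an \emph{instance} $c(e)\maps c^-(e)\to c^+(e)$ for each constraint $c$ and each map $e\maps D\to\Ex(G)$.
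\end{itemize}
Here $E(e)$ denotes the result of substituting $e(d)$ for each variable $d$ in the expression $E$. For a map $x\maps D\to G$, we write $E[x]$ for the result of substituting the letters $[x(d)]$.

An \textbf{axiom} is a parallel pair $E^-,E^+$ of $3$-dimensional expressions over a finite globular set $D$. A \textbf{presentation} is a set of constraints together with a set of axioms.
\end{definition}

For example, the associator of a tricategory has as its components a constraint of dimension $2$. Its variables are three consecutive $1$-morphisms $R,S,T$ and their four endpoints. Its source and target are $(R*S)*T$ and $R*(S*T)$.

\begin{definition}
A \textbf{model} of a presentation is a globular set $G$ equipped with compositions and with a morphism
\[ c_x\maps |c^-[x]|\to|c^+[x]| \]
for each constraint $c$ and each $x\maps D\to G$, such that $|E^-[x]|=|E^+[x]|$ for each axiom and each $x$. Here the \emph{value} $|\cdot|\maps\Ex(G)\to G$ is the map that preserves compositions and satisfies $|[g]|=g$ and $|c(e)|=c_{|e|}$.

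A presentation is \textbf{balanced} if every strict monoidal $3$-category becomes a model when all the $c_x$ are taken to be identities.
\end{definition}

A strict monoidal $3$-category means a monoid in the cartesian category of strict $3$-categories. Note that $|E(e)|=|E[x]|$ when $x=|e|$, by induction on $E$.

\subsection{Trimble's Definition}

For tricategories and the maps between them we use the algebraic definitions of~\cite{Gu1}.

\begin{definition}[\cite{Tr1}, in the form used in \cite{Ho}]\label{trimble}
A \textbf{monoidal tricategory} is a tricategory $\T$ with
\begin{itemize}
\item trifunctors $\otimes\maps\T\times\T\to\T$ and $I\maps1\to\T$;
\item tritransformations $\alpha\maps\otimes(\otimes\times1)\To\otimes(1\times\otimes)$, $\lambda\maps\otimes(I\times1)\To1$ and $\rho\maps\otimes(1\times I)\To1$, each part of a specified biadjoint biequivalence;
\item trimodifications
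\begin{gather*}
\Pi\maps(1\otimes\alpha)\alpha(\alpha\otimes1)\TTo\alpha\alpha,\qquad l\maps\lambda\alpha\TTo\lambda\otimes1,\\
m\maps(1\otimes\lambda)\alpha\TTo\rho\otimes1,\qquad r\maps(1\otimes\rho)\alpha\TTo\rho,
\end{gather*}
each part of a specified adjoint equivalence;
\item invertible perturbations $K_5,U_{4,1},\dots,U_{4,4}$ between pasting composites of the preceding data.
\end{itemize}
These satisfy four axioms, $K_6$, $U_{5,2}$, $U_{5,3}$ and $U_{5,4}$. Each is a family of equations between pasting composites of $3$-morphisms, indexed by tuples of objects of $\T$.
\end{definition}

The pasting composites are drawn in~\cite{Tr1} and~\cite[Section 2]{Ho}. Their precise shapes will play no role.

A biadjoint biequivalence~\cite[Section 2]{Gu2} on a tritransformation $\beta$ consists of a tritransformation $\beta^\bullet$ in the opposite direction, adjoint equivalences $\beta\beta^\bullet\TTo1$ and $1\TTo\beta^\bullet\beta$, and two invertible perturbations filling the triangle identities. These satisfy two equations. As in~\cite{Ho}, the composites and constraints that occur here are formed componentwise, and the two equations are imposed at each tuple of objects. We do not need to construct a tricategory of all trifunctors in order to state or verify this.

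\begin{proposition}\label{balanced}
Monoidal tricategories are the models of a balanced presentation. So are tricategories, with $\otimes$ and $1$ omitted from the compositions.
\end{proposition}

\begin{proof}
Write out every datum in components. The compositions account for the two composites in the hom-bicategories, the actions of $*$ and $\otimes$, and the unit object. All other components appear in the table below. An entry $(n,k)$ stands for a constraint of dimension $n$ whose variables have dimension at most $k$. Each transformation is listed together with its adjoint.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{p{0.72\textwidth}l}
\hline
Identity $1$-morphisms; the value of $I$ on the unique $1$-morphism; components of tritransformations at objects & $(1,0)$\\
Identity $2$-morphisms; components of $\mathbf a,\mathbf l,\mathbf r$, of the compositor $\chi$ of $\otimes$, and of the naturality transformations of the six tritransformations & $(2,1)$\\
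Values of the units $I_A$ and $I$ on the unique $2$-morphism; components of the unitor $\iota$ of $\otimes$, and of the compositor and unitor of $I$; components of trimodifications at objects & $(2,0)$\\
Identity $3$-morphisms; associators and unitors of the hom-bicategories; cells by which $*$ and $\otimes$ preserve $\circ_1$; naturality cells of the transformations in the second row & $(3,2)$\\
All remaining cells of homomorphisms and transformations; components of all modifications, including units and counits; components of all perturbations & $(3,1)$\\
\hline
\end{tabular}
\end{center}
Where a $3$-morphism must be invertible, we add a constraint in the opposite direction and two axioms.

Every source, every target and each side of every axiom is a pasting composite of these components. This includes those described through composites and whiskerings of trifunctors, tritransformations and trimodifications, since such composites are themselves defined by pasting components. A pasting composite becomes an expression once we choose brackets and restore the suppressed coherence cells, which are composites of constraints. Fix any such choice. No axiom equates objects, $1$-morphisms or $2$-morphisms, so the boundaries that have to match do so as expressions. We therefore have a presentation.

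Now take a strict monoidal $3$-category. Count the axioms as having dimension $4$, and suppose that the constraints of dimension less than $n$ have been interpreted as identities. We must show that the two expressions belonging to a constraint or axiom of dimension $n$ have the same value.

If $n\ge2$ and there is no variable of dimension $n-1$, then both expressions are composites of instances. Their values are parallel identities, and hence equal. This covers all the axioms of modifications, trifunctors, tritransformations, trimodifications, perturbations and (bi)adjunctions, as well as the three tricategory axioms and Trimble's four. The remaining cases are as follows.
\begin{itemize}
\item For $n=1$, the pairs $A,A$ and $1,1$, and the two sides of the associative and unit laws for $\otimes$ on objects.
\item For $n=2$, the pair $R,R$; the two sides of the associative and unit laws for $*$; the two sides of the interchange law for $*$ and $\otimes$; and the naturality squares of the six tritransformations, such as $((R\otimes S)\otimes T)*\alpha$ and $\alpha*(R\otimes(S\otimes T))$.
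\item For $n=3$, the pair $f,f$; the two sides of the associative and unit laws for $\circ_1$, and of its interchange with $*$ and $\otimes$; and the naturality squares of the transformations in the case $n=2$.
\item For $n=4$, the associative and unit laws for $\circ_2$; its interchange with $\circ_1$, $*$ and $\otimes$; and the naturality squares of the constraints in the case $n=3$.
\end{itemize}
Once the constraints are identities, each of these is trivial or is an associative, unit or interchange law of a strict monoidal $3$-category. The presentation of tricategories is part of the one just described.
\end{proof}

\section{A Tricategory of Spans}\label{sec-tricategory}

\begin{theorem}\label{tricategory}
Let $\B$ be a strict $2$-category with pullbacks. The objects of $\B$, spans, maps of spans, and maps of maps of spans form a tricategory $\Span(\B)$ in which
\begin{itemize}
\item the hom-bicategories are strict $2$-categories;
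\item composition $*$ and the units $I_A$ are strict $2$-functors;
\item the associator $\mathbf a$ is a strict $2$-natural isomorphism, with identity unit and counit;
\item the unitors $\mathbf l$ and $\mathbf r$ are adjoint equivalences;
\item the pentagonator and the three unit modifications are identities.
\end{itemize}
In the terminology of~\cite{Ho}, this tricategory is semi-strict and cubical.
\end{theorem}

\begin{proof}
The morphisms and compositions are defined in this section. Proposition~\ref{balanced} and Theorem~\ref{model} make them into a tricategory, and Proposition~\ref{strict} gives the listed properties.
\end{proof}

\subsection{Span Morphisms}

\begin{definition}
The globular set $\Span(\B)$ has the objects of $\B$ and the following morphisms.
\begin{itemize}
\item A \textbf{span} $R\maps A\to B$ is a diagram $A\xleftarrow{p}R\xrightarrow{q}B$. We write $p$ and $q$ for the legs of every span.
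\item A \textbf{map of spans} $f\maps R\To R'$ is a $1$-cell $f\maps R\to R'$ together with invertible $2$-cells $\varpi^f\maps p\To pf$ and $\varrho^f\maps q\To qf$.
\item A \textbf{map of maps} $\gamma\maps f\TTo g$ is a $2$-cell $\gamma\maps f\To g$ such that
\begin{equation}\label{three}
(p\gamma)\varpi^f=\varpi^g,\qquad (q\gamma)\varrho^f=\varrho^g.
\end{equation}
\end{itemize}
\end{definition}

\subsection{Composition Operations on Spans}

\begin{definition}
The $\circ_1$-composite of $f\maps R\To R'$ and $f'\maps R'\To R''$ is the $1$-cell $f'f$, with
\[ \varpi^{f'f}_r=\varpi^{f'}_{fr}\varpi^f_r,\qquad \varrho^{f'f}_r=\varrho^{f'}_{fr}\varrho^f_r. \]
On maps of maps, $\circ_1$ and $\circ_2$ are the horizontal and vertical composition of $2$-cells in $\B$.
\end{definition}

\begin{proposition}\label{homs}
With these operations, the spans from $A$ to $B$ form a strict $2$-category.
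\end{proposition}

\begin{proof}
Vertical composition clearly preserves~\eqref{three}. For the horizontal composite of $\gamma\maps f\TTo g$ and $\gamma'\maps f'\TTo g'$, the interchange law in $\B$ gives
\[ (p\gamma'_{gr})(pf'\gamma_r)\,\varpi^{f'}_{fr}\varpi^f_r=(p\gamma'_{gr})\,\varpi^{f'}_{gr}\,(p\gamma_r)\,\varpi^f_r=\varpi^{g'}_{gr}\varpi^g_r, \]
and similarly for $\varrho$. The identities and the laws are inherited from $\B$.
\end{proof}

\begin{definition}
The \textbf{composite} $R*S$ of spans $R\maps A\to B$ and $S\maps B\to C$ is the pullback of $R\to B\leftarrow S$, with legs $p(r,\theta,s)=pr$ and $q(r,\theta,s)=qs$. For $f\maps R\To R'$ and $g\maps S\To S'$, put
\begin{equation}\label{star}
(f*g)(r,\theta,s)=\bigl(fr,\ \varpi^g_s\,\theta\,(\varrho^f_r)^{-1},\ gs\bigr),\qquad
\varpi^{f*g}_{(r,\theta,s)}=\varpi^f_r,\qquad \varrho^{f*g}_{(r,\theta,s)}=\varrho^g_s.
\end{equation}
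For $\gamma\maps f\TTo f'$ and $\gamma'\maps g\TTo g'$, put $(\gamma*\gamma')_{(r,\theta,s)}=(\gamma_r,\gamma'_s)$.
\end{definition}

The last pair is a morphism in the pullback, because by~\eqref{three} both sides of the required equation equal $\varpi^{g'}_s\theta(\varrho^f_r)^{-1}$. It satisfies~\eqref{three} because $\gamma$ and $\gamma'$ do.

\section{Monoidal Structure on the Tricategory of Spans}\label{sec-monoidal}

\subsection{Product Operations on Spans}

\begin{definition}
When $\B$ has finite products, the object $1$ of $\Span(\B)$ is the terminal object. The \textbf{product} $\otimes$ of two objects, spans, maps, or maps of maps is obtained by applying the $2$-functor $\times\maps\B\times\B\to\B$ to all their constituents.
\end{definition}

\subsection{The Monoidal Structure}

\begin{theorem}\label{monoidal}
Let $\B$ be a strict $2$-category with pullbacks and finite products. The tricategory $\Span(\B)$ is a monoidal tricategory, with
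\begin{itemize}
\item a locally strict trifunctor $\otimes$ given by products, whose compositor $\chi$ is a strict $2$-natural isomorphism, and whose unitor $\iota$ and three modifications are identities;
\item a strict trifunctor $I$ given by the terminal object;
\item biadjoint biequivalences $\alpha,\lambda,\rho$, whose components are the spans with one leg an identity and the other the associativity or unit isomorphism of $\times$;
\item adjoint equivalences $\Pi,l,m,r$;
\item invertible perturbations $K_5,U_{4,1},\dots,U_{4,4}$ satisfying $K_6$, $U_{5,2}$, $U_{5,3}$ and $U_{5,4}$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{model} to the presentation of Proposition~\ref{balanced}. The components of $\alpha,\lambda,\rho$ are given by Definition~\ref{onedim}, and the strictness assertions by Proposition~\ref{strict}.
\end{proof}

\begin{theorem}\label{model}
If $\B$ has pullbacks and finite products, then $\Span(\B)$, with the compositions defined above, can be made a model of any balanced presentation. If $\otimes$ and $1$ are omitted, pullbacks suffice.
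\end{theorem}

Fix a balanced presentation. We prove the first assertion. For the second, omit every clause about $\otimes$ and $1$; each array that occurs then has a single row, and no product in $\B$ is used.

\subsection{Arrays and Paths}

\begin{definition}
Let $G$ be a globular set whose homs $G(A,B)$ are strict $2$-categories. For $n\ge1$, a \emph{row} of $n$-morphisms consists of objects $A_0,\dots,A_k$, where $k\ge0$, and one $n$-morphism of $G$ in each $G(A_{j-1},A_j)$. A row of dimension $0$ is a single object. An \textbf{array} is a finite list of rows of one dimension.
\end{definition}

Arrays form a strict monoidal $3$-category $\Arr(G)$. The product $\otimes$ joins lists, the composite $*$ concatenates corresponding rows, and $\circ_1$ and $\circ_2$ act entry by entry. Since the presentation is balanced, $\Arr(G)$ is a model with identity constraints. Reading each letter as an array with one entry therefore gives a map of globular sets
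\[ \|\cdot\|\maps\Ex(G)\to\Arr(G). \]
It preserves compositions and sends every instance to an identity. It satisfies $\|c^-(e)\|=\|c^+(e)\|$ for constraints and $\|E^-[x]\|=\|E^+[x]\|$ for axioms. We use it for $G=\Span(\B)$, by Proposition~\ref{homs}. We also use it for a set of variables of dimension at most $1$, with identity $2$- and $3$-morphisms adjoined.

Let $U$ be a $0$-dimensional expression over $\Span(\B)$, with $\|U\|=(A_1,\dots,A_n)$. Then $|U|$ is a product of the $A_i$, and we identify $|U|(X)$ with $A_1(X)\times\dots\times A_n(X)$ by means of the projections.

\begin{definition}\label{onedim}
For a $1$-dimensional constraint $c$, the objects $|c^-[x]|$ and $|c^+[x]|$ are products of the same list. Let $c_x$ be the span whose apex is $|c^-[x]|$, with $p$ the identity and $q$ the canonical isomorphism.
\end{definition}

For every instance $c(e)$, both legs of $|c(e)|$ become identities under our identification. A \emph{word} is a $1$-dimensional expression over $\Span(\B)$. Each word $W$ now has a value $|W|$, which is a span, and an array of spans $\|W\|$. We call a word \emph{pure} if it contains no instance of a constraint.

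\begin{definition}
Fix $X\in\B$, and let $(R_1,\dots,R_k)$ be a row of spans from $A_0$ to $A_k$. A \textbf{path} through it from $a\in A_0(X)$ to $b\in A_k(X)$ is a sequence
\[ \tau=(\theta_0,r_1,\theta_1,\dots,r_k,\theta_k) \]
of elements $r_j\in R_j(X)$ and isomorphisms $\theta_j\maps qr_j\to pr_{j+1}$. Here $qr_0$ means $a$ and $pr_{k+1}$ means $b$.

A \textbf{ladder} $\tau\to\tau'$ between paths through the same row consists of morphisms $\xi_-\maps a\to a'$, $\xi_j\maps r_j\to r'_j$ and $\xi_+\maps b\to b'$ such that
\[ (p\xi_{j+1})\,\theta_j=\theta'_j\,(q\xi_j)\qquad(0\le j\le k). \]
Here $q\xi_0$ means $\xi_-$ and $p\xi_{k+1}$ means $\xi_+$. A path or ladder for an array consists of one for each row.
\end{definition}

If $\tau_1$ ends where $\tau_2$ begins, we form $\tau_2\tau_1$ by concatenating in each row and composing the two isomorphisms that meet. We form $\tau_1\otimes\tau_2$ by joining lists. These operations are strictly associative and unital, and satisfy the interchange law. A path through a row with $k=0$ is just an isomorphism, so isomorphisms in $|U|(X)$ count as paths.

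\begin{definition}
The \textbf{path of an element} $w\in|W|(X)$ is the path $h_W(w)$ through $\|W\|$, from $pw$ to $qw$, defined by
\begin{align*}
h_{[R]}(r)&=(1,r,1), & h_{V\otimes W}(v,w)&=h_V(v)\otimes h_W(w),\\
h_{c(e)}(u)&=1_u, & h_{V*W}(v,\theta,w)&=h_W(w)\,\theta\,h_V(v).
\end{align*}
If $R_i$ is the entry of $\|W\|$ in position $i$, then the element of $h_W(w)$ in that position is $\pi_iw$, where $\pi_i\maps|W|\to R_i$ is a composite of limit projections. We call the $\pi_i$ the \emph{coordinates} of $W$.
\end{definition}

\begin{lemma}\label{lifting}
Let $W$ be a word.
\begin{enumerate}
\item[\rm(a)] Every path through $\|W\|$ has the form $\varrho^{-1}h_W(w)\,\varpi$, for an element $w$ and isomorphisms $\varpi,\varrho$. If $W$ is pure, the triple $(\varpi,w,\varrho)$ is unique.
\item[\rm(b)] The assignment $\xi\mapsto(p\xi,(\pi_i\xi)_i,q\xi)$ is a bijection from morphisms $w\to w'$ in $|W|(X)$ to ladders $h_W(w)\to h_W(w')$.
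\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $W$. In both parts, the case of a product follows by treating the two factors separately.

(a) For a letter, the path $(\theta_0,r,\theta_1)$ is given by the triple $(\theta_0,r,\theta_1^{-1})$. For an instance, a path is an isomorphism $\theta\maps a\to b$, and is given by $(\theta,b,1)$. For $W_1*W_2$, cut the path as $\tau_2\tau_1$, and write $\tau_j=\varrho_j^{-1}h(w_j)\varpi_j$ by induction. The path is then given by
\[ \bigl(\varpi_1,\ (w_1,\varpi_2\varrho_1^{-1},w_2),\ \varrho_2\bigr). \]

Suppose that $W$ is pure. By induction, every row of $\|W\|$ contains a span, every row of $h_W(w)$ begins and ends with an identity, and $h_W(w)$ determines $w$. Indeed, in $h(w_2)\theta h(w_1)$ the isomorphisms at the junction are exactly the components of $\theta$. Hence $\varpi$ and $\varrho$ can be read off from the ends of $\varrho^{-1}h_W(w)\varpi$, and $w$ from the rest.

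(b) For a letter, the ladder equations say that $\xi_-=p\xi_1$ and $\xi_+=q\xi_1$. For an instance they say that $\xi_-=\xi_+$. The claim holds in both cases.

For a composite, observe that a ladder $\tau_2\tau_1\to\tau'_2\tau'_1$ amounts to ladders $\tau_1\to\tau'_1$ and $\tau_2\to\tau'_2$ that agree at the junction. To see this, write the ladder equation at the junction as $\zeta\theta_2\theta_1=\theta'_2\theta'_1\eta$. It holds exactly when some $\nu$ satisfies $\nu\theta_1=\theta'_1\eta$ and $\zeta\theta_2=\theta'_2\nu$, and then necessarily $\nu=\theta'_1\eta\theta_1^{-1}$.

Apply this twice. A ladder $h(w_2)\theta h(w_1)\to h(w'_2)\theta'h(w'_1)$ amounts to three ladders, the middle one going from $\theta$ to $\theta'$. By induction, the outer two are morphisms $\xi\maps w_1\to w'_1$ and $\zeta\maps w_2\to w'_2$. The middle one says that $(p\zeta)\theta=\theta'(q\xi)$. This is precisely a morphism in the pullback.
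\end{proof}

\subsection{Morphisms Covering Arrays}

An array $\varphi$ of maps of spans acts on paths. For a row $(f_1,\dots,f_k)$, the path $\varphi_*\tau$ is obtained by the replacements
\[ r_j\mapsto f_jr_j,\qquad \theta_j\mapsto\varpi^{f_{j+1}}_{r_{j+1}}\,\theta_j\,(\varrho^{f_j}_{r_j})^{-1}, \]
where factors involving $f_0$ or $f_{k+1}$ are omitted. The action fixes endpoints, and identity arrays act trivially. Directly from the formula,
\begin{equation}\label{action}
\begin{gathered}
(\varphi'\circ_1\varphi)_*=\varphi'_*\varphi_*,\qquad
(\varphi*\psi)_*(\tau_2\tau_1)=(\psi_*\tau_2)(\varphi_*\tau_1),\\
(\varphi\otimes\psi)_*(\tau_1\otimes\tau_2)=\varphi_*\tau_1\otimes\psi_*\tau_2.
\end{gathered}
\end{equation}
In particular, $\varphi_*$ commutes with composition by isomorphisms at either end.

\begin{definition}
Let $V$ and $W$ be parallel words. A map of spans $f\maps|V|\To|W|$ \textbf{covers} an array $\varphi\maps\|V\|\To\|W\|$ if
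\begin{equation}\label{cover}
\varphi_*h_V(v)=(\varrho^f_v)^{-1}\,h_W(fv)\,\varpi^f_v
\end{equation}
for every element $v$ of $|V|$, or equivalently for the generic one. Suppose that $f$ covers $\varphi$ and $g$ covers $\psi$. A map of maps $\gamma\maps f\TTo g$ \textbf{covers} an array $\sigma\maps\varphi\TTo\psi$ if
\[ \pi_i\gamma=\sigma_i\pi_i\qquad\text{for every position } i. \]
\end{definition}

Covering is relative to the words $V$ and $W$, and not only to their values. Equation~\eqref{cover} implies $\pi_if=\varphi_i\pi_i$, so the last equation makes sense. Note that $\gamma$ covers an identity array exactly when all the $\pi_i\gamma$ are identities.

\begin{proposition}\label{closure}
Relative to letters, each map of spans and each map of maps covers the array of which it is the only entry. Covering is preserved by $\otimes$, $*$, $\circ_1$ and $\circ_2$.
\end{proposition}

\begin{proof}
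For letters, both sides of~\eqref{cover} are $(\varpi^f_r,fr,(\varrho^f_r)^{-1})$, and the only coordinate is the identity.

For composites of maps of spans we use~\eqref{action}. The case of $\otimes$ is immediate. If $f$ covers $\varphi$ and $f'$ covers $\varphi'$, then
\[ \varphi'_*\varphi_*h(v)=(\varrho^f_v)^{-1}(\varrho^{f'}_{fv})^{-1}\,h(f'fv)\,\varpi^{f'}_{fv}\varpi^f_v, \]
so $f'f$ covers $\varphi'\circ_1\varphi$. If $f$ covers $\varphi$ and $g$ covers $\psi$, then
\[ (\varphi*\psi)_*\bigl(h(w)\,\theta\,h(v)\bigr)=(\varrho^g_w)^{-1}\,h(gw)\,\bigl[\varpi^g_w\,\theta\,(\varrho^f_v)^{-1}\bigr]\,h(fv)\,\varpi^f_v, \]
so $f*g$ covers $\varphi*\psi$ by~\eqref{star}.

For maps of maps, the coordinates of $\gamma\otimes\gamma'$ and of $\gamma*\gamma'$ are by definition those of the two factors. Whiskering preserves vertical composition, which settles $\circ_2$. Finally, associativity of horizontal composition in $\B$ gives
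\[ \pi_i(\gamma'\circ_1\gamma)=(\sigma'_i\pi_i)\circ_1\gamma=\sigma'_i\circ_1(\pi_i\gamma)=(\sigma'_i\circ_1\sigma_i)\pi_i.\qedhere \]
\end{proof}

\begin{proposition}\label{contractible}
Let $V$ and $W$ be parallel words.
\begin{enumerate}
\item[\rm(i)] If $\|V\|=\|W\|$, then some map $|V|\To|W|$ covers the identity array.
\item[\rm(ii)] If $f,g\maps|V|\To|W|$ cover the same array $\varphi$, then some $\gamma\maps f\TTo g$ covers the identity of $\varphi$. If moreover $W$ is pure, then $f=g$.
\item[\rm(iii)] Two maps of maps $f\TTo g$ that cover the same array are equal.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be the apex of $|V|$, and let $v$ be its generic element. The objects of $|W|(X)$ are then the $1$-cells $|V|\to|W|$, and its morphisms are the $2$-cells between them.

(i) By Lemma~\ref{lifting}(a), we have $h_V(v)=\varrho^{-1}h_W(f)\varpi$ for some $f$, $\varpi\maps p\To pf$ and $\varrho\maps q\To qf$. This triple is a map of spans satisfying~\eqref{cover}.

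(ii) Put $\xi_-=\varpi^g(\varpi^f)^{-1}$ and $\xi_+=\varrho^g(\varrho^f)^{-1}$. Comparing~\eqref{cover} for $f$ and for $g$ gives
\[ h_W(g)\,\xi_-=\xi_+\,h_W(f). \]
This says that $(\xi_-,(1)_i,\xi_+)$ is a ladder $h_W(f)\to h_W(g)$. By Lemma~\ref{lifting}(b) there is a $2$-cell $\gamma\maps f\To g$ with $p\gamma=\xi_-$, $q\gamma=\xi_+$ and $\pi_i\gamma=1$. The first two equations are~\eqref{three}, and the third says that $\gamma$ covers the identity. If $W$ is pure, then $(\varpi^f,f,\varrho^f)=(\varpi^g,g,\varrho^g)$ by the uniqueness in Lemma~\ref{lifting}(a).

(iii) By~\eqref{three}, the source and target of $\gamma$ determine $p\gamma$ and $q\gamma$. The array determines the $\pi_i\gamma$. By Lemma~\ref{lifting}(b), these together determine $\gamma$.
\end{proof}

A constraint must be chosen as a function of the spans to which it is applied, regardless of the words that name those spans. The next proposition shows that this causes no conflict.

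\begin{proposition}\label{substitution}
Let $c$ be a $2$-dimensional constraint, let $e\maps D\to\Ex(\Span(\B))$, and put $x=|e|$. A map that covers the identity relative to the words $c^-[x],c^+[x]$ also covers the identity relative to $c^-(e),c^+(e)$.
\end{proposition}

\begin{proof}
Let $(d_1,\dots,d_k)$ be a row of variables. Send a path $(\theta_0,r_1,\dots,r_k,\theta_k)$ through the row $(x(d_1),\dots,x(d_k))$ to the composite path
\[ \theta_k\,h_{e(d_k)}(r_k)\cdots\theta_1\,h_{e(d_1)}(r_1)\,\theta_0. \]
For an array of variables, do this in each row and take the product $\otimes$ of the results. Call this operation $\mu$. It depends only on $e$ and the array of variables. It preserves composites and products of paths, and it fixes the paths that are isomorphisms, under our identification of iterated products.

It follows that $h_{E(e)}=\mu\,h_{E[x]}$ for every $1$-dimensional expression $E$ over $D$. For a letter this is the definition of $\mu$. For an instance both sides are identities. For $*$ and $\otimes$ it follows by induction.

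Since $\|c^-\|=\|c^+\|$ in $\Arr(D)$, the same $\mu$ serves for $c^-$ and $c^+$. Applying it to equation~\eqref{cover} for $c^-[x],c^+[x]$ gives equation~\eqref{cover} for $c^-(e),c^+(e)$.
\end{proof}

\subsection{Constraints and Axioms}

\begin{proof}[Proof of Theorem~\ref{model}]
The constraints of dimension $1$ were given in Definition~\ref{onedim}. We choose the others so that the following holds in dimensions $2$ and $3$:
\begin{equation}\label{claim}
\text{the value $|E|$ of every expression $E$ over $\Span(\B)$ covers $\|E\|$.}
\end{equation}
Covering is meant relative to the two words that bound $E$. By Proposition~\ref{closure} and induction on $E$, it is enough to check that the value of every instance covers the identity.

\emph{Dimension $2$.} For a constraint $c$ and a map $x$, the words $c^-[x]$ and $c^+[x]$ are parallel and have the same array. Let $c_x$ be any map covering the identity; one exists by Proposition~\ref{contractible}(i). By Proposition~\ref{substitution}, the value of every instance $c(e)$ covers the identity. So~\eqref{claim} holds in dimension $2$.

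\emph{Dimension $3$.} Now $c^-[x]$ and $c^+[x]$ are parallel $2$-dimensional expressions with the same array, and by~\eqref{claim} both values cover that array. Proposition~\ref{contractible}(ii) gives a map of maps $c_x\maps|c^-[x]|\TTo|c^+[x]|$ covering the identity.

Consider an instance $c(e)$ with $|e|=x$, and let $F$ be the common $1$-dimensional target of $c^-$ and $c^+$. Each coordinate of the word $F(e)$ is a coordinate of $F[x]$ followed by a coordinate of one of the words $e(d)$. The coordinates of $F[x]$ send $c_x$ to identities, so those of $F(e)$ do too. Thus the value of $c(e)$ covers the identity, and~\eqref{claim} holds in dimension $3$.

\emph{Axioms.} For an axiom and a map $x$, the expressions $E^-[x]$ and $E^+[x]$ are parallel and have the same array. By~\eqref{claim}, their values are parallel maps of maps covering that array. They are equal by Proposition~\ref{contractible}(iii).
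\end{proof}

\subsection{Strictness}

\begin{proposition}\label{strict}
The $2$-dimensional constraints can be chosen so that the strictness assertions of Theorems~\ref{tricategory} and~\ref{monoidal} hold.
\end{proposition}

\begin{proof}
Choose identity maps for the identity $2$-morphisms, for the value of $I_A$ on the unique $2$-morphism, and for $\iota\maps I_{A\times B}\To I_A\otimes I_B$ and its adjoint. For $\mathbf a$, $\chi$ and their adjoints, choose the isomorphisms
\[ ((r,\theta,s),\theta',t)\leftrightarrow(r,\theta,(s,\theta',t)),\qquad
((r,r'),(\theta,\theta'),(s,s'))\leftrightarrow((r,\theta,s),(r',\theta',s')). \]
For $\mathbf l\maps R*I_B\To R$, $\mathbf r\maps I_A*R\To R$ and their adjoints, choose
\begin{align*}
\mathbf l(r,\theta,b)&=r\quad\text{with }\varrho=\theta^{-1}, & \mathbf l^\bullet(r)&=(r,1,qr),\\
\mathbf r(a,\theta,r)&=r\quad\text{with }\varpi=\theta, & \mathbf r^\bullet(r)&=(pr,1,r).
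\end{align*}
Every $\varpi$ or $\varrho$ not displayed is an identity. By the definition of $h$, each of these maps satisfies~\eqref{cover} with $\varphi$ the identity, so these choices are allowed.

By Proposition~\ref{contractible}(iii), a $3$-dimensional constraint whose source and target coincide is an identity. By Proposition~\ref{contractible}(ii), they coincide whenever they are maps into a pure word. This applies to
\begin{itemize}
\item the identity $3$-morphisms, associators and unitors of the hom-bicategories;
\item the cells by which $*$ and $\otimes$ preserve $\circ_1$ and identities;
\item the naturality cells, units and counits of $\mathbf a$, $\chi$ and their adjoints;
\item the pentagonator of the tricategory and its three unit modifications, the latter comparing maps into $R*S$;
\item the associativity modification of $\otimes$ and its two unit modifications, the latter comparing maps into $R\otimes R'$.
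\end{itemize}
In the last two items we have written the right unit modifications in terms of $\mathbf r$, as in~\cite{Ho}. In~\cite{Gu1} they are written in terms of $\mathbf r^\bullet$. Their source and target coincide in that form as well, since both insert an identity isomorphism at the start of each row and have identity $\varpi$ and $\varrho$.

The $3$-dimensional constraints of $I_A$ and of $\iota$ go between identity maps, and so are identities. Finally, every word occurring in the constraints of the trifunctor $I$ has value $1\leftarrow1\to1$. This span has only the identity map and the identity map of maps, so $I$ is strict.
\end{proof}

\begin{remark}
The remaining $2$-dimensional constraints may be any maps covering the identity. With brackets suppressed, one may take the following for the naturality of $\alpha$, $\lambda$ or $\rho$, and for the monoidal pentagonator $\Pi$, respectively:
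\[ (r,\theta,u)\mapsto(pr,1,r)\ \text{ with }\varrho=\theta^{-1},\qquad\qquad (u,\theta,v,\theta',w)\mapsto(u,\theta'\theta,w). \]
Once such choices are made, Proposition~\ref{contractible} determines all the $3$-dimensional constraints, including $K_5$ and the $U_{4,i}$.
\end{remark}

\begin{remark}
The main theorem of~\cite{Ho}, like Theorem~\ref{monoidal}, asserts that $\Pi$ is an adjoint equivalence. An auxiliary proposition there says further that its unit and counit are identities. That cannot be arranged in general. In the $2$-category of groupoids, let $A$ be a finite group $H\ne1$ regarded as a one-object groupoid, and let $B=C=D=1$. The apexes of the source and target of $\Pi_{ABCD}$ have $|H|^2$ and $|H|$ objects, so they are not isomorphic. The same count, with $|H|$ objects against one, applies to the equivalence $\alpha\alpha^\bullet\TTo1$. We claim only the strictness listed in Theorems~\ref{tricategory} and~\ref{monoidal}.
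\end{remark}

\begin{thebibliography}{GPS}

\bibitem[Ba]{Ba} M.~A. Batanin, Monoidal globular categories as a natural environment for the theory of weak $n$-categories, \emph{Adv. Math.} 136 (1998), 39--103.

\bibitem[Be]{Be} J. B\'enabou, Introduction to bicategories, in \emph{Reports of the Midwest Category Seminar}, Lecture Notes in Math. 47, Springer, 1967, 1--77.

\bibitem[BG]{BG} B. van den Berg and R. Garner, Types are weak $\omega$-groupoids, \emph{Proc. London Math. Soc.} 102 (2011), 370--394.

\bibitem[GG]{GG} R. Garner and N. Gurski, The low-dimensional structures formed by tricategories, \emph{Math. Proc. Cambridge Philos. Soc.} 146 (2009), 551--589.

\bibitem[GPS]{GPS} R. Gordon, A.~J. Power and R. Street, Coherence for tricategories, \emph{Mem. Amer. Math. Soc.} 117 (1995), no.~558.

\bibitem[Gu1]{Gu1} N. Gurski, \emph{Coherence in Three-Dimensional Category Theory}, Cambridge Tracts in Math. 201, Cambridge University Press, 2013.

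\bibitem[Gu2]{Gu2} N. Gurski, Biequivalences in tricategories, \emph{Theory Appl. Categ.} 26 (2012), 349--384.

\bibitem[Ha]{Ha} R. Haugseng, Iterated spans and classical topological field theories, \emph{Math. Z.} 289 (2018), 1427--1488.

\bibitem[Ho]{Ho} A.~E. Hoffnung, Spans in $2$-categories: a monoidal tricategory, arXiv:1112.0560.

\bibitem[Ke]{Ke} G.~M. Kelly, Many-variable functorial calculus I, in \emph{Coherence in Categories}, Lecture Notes in Math. 281, Springer, 1972, 66--105.

\bibitem[Le]{Le} T. Leinster, \emph{Higher Operads, Higher Categories}, London Math. Soc. Lecture Note Ser. 298, Cambridge University Press, 2004.

\bibitem[Lu]{Lu} P.~LeF. Lumsdaine, Weak $\omega$-categories from intensional type theory, \emph{Log. Methods Comput. Sci.} 6 (2010), no.~3.

\bibitem[Ma]{Ma} G. Maltsiniotis, Grothendieck $\infty$-groupoids, and still another definition of $\infty$-categories, arXiv:1009.2331.

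\bibitem[Sh]{Sh} M.~A. Shulman, Constructing symmetric monoidal bicategories, arXiv:1004.0993.

\bibitem[St]{St} M. Stay, Compact closed bicategories, \emph{Theory Appl. Categ.} 31 (2016), 755--798.

\bibitem[Tr1]{Tr1} T. Trimble, Notes on tetracategories, \url{https://math.ucr.edu/home/baez/trimble/tetracategories.html}.

\bibitem[Tr2]{Tr2} T. Trimble, Spans of groupoids, \url{https://ncatlab.org/toddtrimble/published/Spans+of+groupoids}.

\end{thebibliography}

\end{document}
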